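\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\gd}{\mathrm{gd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\gdfin}{\underline{\gd}}
\newcommand{\gdvc}{\underline{\underline{\gd}}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
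\newcommand{\Out}{\mathrm{Out}}

\title{Centralisers control the virtually cyclic and virtually abelian dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a countable group has finite virtually cyclic dimension if and only if its proper dimension is finite and its Weyl groups $C(g)/\langle g\rangle$ have bounded proper dimension, with a linear estimate in each direction. We prove the corresponding finiteness criterion for virtually abelian subgroups of any bounded rank. No hypothesis is made on commensurators. In particular, L\"uck's Condition~(C) is never needed for finiteness.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $\calf$ be a family of subgroups, that is, a nonempty collection closed under conjugation and passage to subgroups. A model for $E_\calf G$ is a $G$-CW-complex in which the fixed set of a subgroup is contractible if the subgroup lies in $\calf$, and is empty otherwise. The least dimension of a model is written $\gd_\calf(G)$. Let $\calf_k$ be the family of subgroups that are virtually $\ZZ^j$ for some $j\leq k$. The \emph{proper dimension} is $\gdfin(G)=\gd_{\calf_0}(G)$ and the \emph{virtually cyclic dimension} is $\gdvc(G)=\gd_{\calf_1}(G)$. These are the dimensions of the spaces that appear in the Baum--Connes and Farrell--Jones Conjectures respectively.

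\subsection*{Virtually cyclic dimension}
L\"uck and Weiermann \cite{LW} showed that $\gdfin(G)-1\leq\gdvc(G)$ and asked when $\gdvc(G)\leq\gdfin(G)+1$. Degrijse and Petrosyan \cite{DP} showed that the second inequality can fail by an arbitrarily large amount. Even the finiteness of $\gdvc$ has been established one class at a time. Examples are $\mathrm{CAT}(0)$ groups \cite{Lu09}, mapping class groups \cite{JT,NP} and, by work of Guerch, Hughes and S\'anchez Salda\~na \cite{GHS}, the groups $\Out(F_N)$.

The proof for $\Out(F_N)$ is typical in having two parts. One part bounds the proper dimension of the \emph{Weyl groups} $C_G(g)/\langle g\rangle$. The other shows that the commensurator of $\langle g\rangle$ is essentially a centraliser. It rests on L\"uck's \emph{Condition~(C)} \cite{Lu09}: if $g$ has infinite order and $g^m$ is conjugate to $g^n$, then $|m|=|n|$. Where this condition fails, as it can for elementary amenable or linear groups, commensurators have been handled through structure special to the class \cite{DP,DKP}.

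We show that a bound for all Weyl groups is always enough. Put
\[ w(G)=\sup\{\gdfin(C_G(g)/\langle g\rangle) : g\in G \text{ has infinite order}\},\]
with $w(G)=0$ if $G$ is a torsion group.

\begin{thmx}\label{thmA}
Every countable group $G$ satisfies
\[\max\{\gdfin(G)-1,\,w(G)\}\ \leq\ \gdvc(G)\ \leq\ 2\big(\gdfin(G)+w(G)+2\big).\]
The factor $2$ can be omitted if $G$ has no element of order two. In particular, $\gdvc(G)$ is finite if and only if $\gdfin(G)$ and $w(G)$ are finite.
\end{thmx}

The lower bound is standard, and the upper bound is the new part. A group has \emph{unique roots} if $g^n=h^n$ with $n\neq0$ implies $g=h$. For such groups no uniformity is needed, and we come within one of the bound proposed by L\"uck and Weiermann.

\begin{thmx}\label{thmB}
Let $G$ be a countable group with unique roots. If $\gdfin(C_G(g)/\langle g\rangle)$ is finite for every $g\neq1$, then $\gdvc(G)\leq\gdfin(G)+2$.
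\end{thmx}

\subsection*{Centralisers and commensurators}
The commensurator of a subgroup $A\cong\ZZ^k$ has a \emph{modular homomorphism} to $\GL_k(\QQ)$, whose kernel is a union of centralisers. The usual estimate for an extension adds the dimensions of the kernel and the image. This is of no use in general, because the image can have infinite dimension. For example, the two-dimensional group
\[\langle z,\ t_p\ (p\text{ prime})\mid t_pzt_p^{-1}=z^p\rangle\]
commensurates $\langle z\rangle$, and its modular image is free abelian of infinite rank. For $k\geq2$ the modular image can be infinite even in a $\mathrm{CAT}(0)$ group, as Leary and Minasyan showed \cite{LMi}.

Our main technical result, Proposition~\ref{prop:main}, is a bound that does not involve the dimension of the modular image. It works in every rank.

\begin{thmx}\label{thmC}
Let $G$ be a countable group and let $k\geq0$. Then $\gd_{\calf_k}(G)$ is finite if and only if the numbers $\gdfin(C_G(A)/A)$ are bounded as $A$ ranges over the free abelian subgroups of $G$ of rank at most $k$, including the trivial subgroup.
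\end{thmx}

We do not settle the main open problem here, which is whether finite proper dimension alone implies finite virtually cyclic dimension. We do reduce it to central extensions, and we show that its higher rank versions are equivalent to it.

\begin{corx}\label{corD}
The following statements are equivalent.
\begin{enumerate}
\item Every countable group $G$ with $\gdfin(G)<\infty$ has $\gdvc(G)<\infty$.
\item Every countable group $G$ with $\gdfin(G)<\infty$ has $\gd_{\calf_k}(G)<\infty$ for all $k$.
\item There is a function $f\colon\mathbb N\to\mathbb N$ such that $\gdfin(G/Z)\leq f(d)$ whenever $G$ is countable, $\gdfin(G)\leq d$, and $Z$ is an infinite cyclic central subgroup of $G$.
\end{enumerate}
\end{corx}

The proof of Proposition~\ref{prop:main} starts from the observation that each finitely generated subgroup of the commensurator satisfies \emph{some} finite bound. We make the bound uniform by examining the top corner of a spectral sequence whose fibres are $k$-tori. This idea goes back to Fel'dman's work on group extensions \cite{Fe}. It does not apply directly, because the maps between our tori are coverings, which may be singular on homology modulo $p$. To deal with this we filter coefficient systems by how singular those maps are allowed to be.

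\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects standard facts on Bredon homology and classifying spaces. Section~\ref{sec:modular} introduces the modular homomorphism and proves the nonuniform bound. Section~\ref{sec:uniform} proves the uniform bound. Section~\ref{sec:proofs} deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bredon homology}
A \emph{coefficient system} for $(G,\calf)$ is a covariant functor $M$ from the category of transitive $G$-sets with stabilisers in $\calf$ to abelian groups. We extend it to intransitive $G$-sets by taking direct sums over orbits. Applying $M$ to the sets of cells of a model for $E_\calf G$ gives a chain complex, whose homology is the Bredon homology $H_*^\calf(G;M)$. It commutes with directed colimits in $M$, and short exact sequences of coefficient systems give long exact sequences.

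The \emph{homological dimension} $\hd_\calf(G)$ is the supremum of the degrees in which this homology is nonzero for some $M$. For $H\leq G$ we write $\hd_\calf(H)$ and $\gd_\calf(H)$ for the dimensions relative to the members of $\calf$ contained in $H$. Neither dimension increases on passing to a subgroup.

\begin{prop}\label{prop:hd}
Let $G$ be countable and let $\calf$ be a family of finitely generated subgroups.
\begin{enumerate}
\item We have $\hd_\calf(G)\leq\gd_\calf(G)\leq\max\{3,\hd_\calf(G)+1\}$.
\item If $G$ is an increasing union of subgroups $G_i$, then $\hd_\calf(G)=\sup_i\hd_\calf(G_i)$.
\item In computing $\hd_\calf(G)$ it suffices to use coefficient systems of vector spaces over prime fields.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2) see \cite{Nu}, \cite[Chapter~3]{Fl} and \cite[Theorem~0.1]{LMe}. For (3), suppose that homology vanishes above degree $n$ for systems over prime fields. A torsion system is a directed union of finite iterated extensions of such systems, so its homology also vanishes above degree $n$. The same follows for a torsion free system $M$ from the exact sequence
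\[0\to M\to M\otimes\QQ\to M\otimes\QQ/\ZZ\to0.\]
Every system is an extension of a torsion free system by a torsion system.
\end{proof}

\subsection{Building classifying spaces}

\begin{prop}\label{prop:models}
Let $\calf$ and $\calf'$ be families of subgroups of $G$.
\begin{enumerate}
\item If $\calf\subseteq\calf'$, then $\gd_\calf(G)\leq\gd_{\calf'}(G)+\sup_{H\in\calf'}\gd_\calf(H)$.
\item If $\calf$ is closed under passage to finite index overgroups and $H\leq G$ has finite index, then $\gd_\calf(G)\leq[G:H]\cdot\gd_\calf(H)$.
\item We have $\gd_{\calf\cup\calf'}(G)\leq\gd_\calf(G)+\gd_{\calf'}(G)+1$.
\end{enumerate}
\end{prop}

Part (1) is \cite[Proposition~5.1]{LW}. Part (2) is Serre's coinduction argument, as in \cite[Theorem~2.4]{Lu00}. For (3) take the join of two models.

For $A\leq G$, the \emph{commensurator} $N_G[A]$ consists of those $g\in G$ for which $A\cap gAg^{-1}$ has finite index in both $A$ and $gAg^{-1}$. We equip it with the family
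\[\calg_A=\{H\leq N_G[A] : [H:H\cap A]<\infty\}.\]
This family contains all finite subgroups of $N_G[A]$ and is closed under finite index overgroups. The L\"uck--Weiermann push-out, for the relation of commensurability on $\calf_k\setminus\calf_{k-1}$, gives the following.

\begin{thm}[{\cite[Theorem~2.3]{LW}}]\label{thm:LW}
For every group $G$ and every $k\geq1$,
\[\gd_{\calf_k}(G)\leq\max\Big\{\gd_{\calf_{k-1}}(G)+1,\ \sup_{A\cong\ZZ^k}\gd_{\calf_{k-1}\cup\calg_A}(N_G[A])\Big\}.\]
\end{thm}

\section{The modular homomorphism}\label{sec:modular}

In this section and the next, $N$ is a countable group that commensurates a subgroup $A\cong\ZZ^k$, where $k\geq1$. We write $\calg=\calg_A$. Its members are finitely generated and virtually abelian.

Conjugation by $g\in N$ restricts to an isomorphism between two finite index subgroups of $A$, and so defines an automorphism $\Delta(g)$ of $A\otimes\QQ$. This gives the modular homomorphism $\Delta\colon N\to\GL_k(\QQ)$. Its kernel is the increasing union of the centralisers $C_N(n!A)$.

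\begin{lemma}\label{lem:kernel}
We have $\hd_\calg(\ker\Delta)\leq\sup_B\gdfin(C_N(B)/B)$, where $B$ ranges over the finite index subgroups of $A$.
\end{lemma}

\begin{proof}
A subgroup of $C_N(B)$ lies in $\calg$ exactly when its image in $C_N(B)/B$ is finite. Thus a classifying space for proper actions of $C_N(B)/B$ is a model for $E_\calg C_N(B)$. Now apply Proposition~\ref{prop:hd}(2).
\end{proof}

This use of an increasing union is familiar from \cite{Lu09,DP}.

\begin{lemma}\label{lem:local}
If $N$ is finitely generated and $\hd_\calg(\ker\Delta)$ is finite, then $\hd_\calg(N)$ is finite.
\end{lemma}

\begin{proof}
By a theorem of Serre \cite{Se}, the finitely generated group $\Delta(N)\leq\GL_k(\QQ)$ has a finite index subgroup $\Gamma$ that acts freely on a finite-dimensional contractible complex. That complex is a classifying space of $\Delta^{-1}(\Gamma)$ for the family of subgroups of $\ker\Delta$. Members of $\calg$ have finite modular image, so those contained in $\Delta^{-1}(\Gamma)$ lie in $\ker\Delta$. Propositions~\ref{prop:hd}(1) and~\ref{prop:models}(1) show that $\gd_\calg(\Delta^{-1}(\Gamma))$ is finite. Proposition~\ref{prop:models}(2) finishes the proof.
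\end{proof}

\section{A uniform bound for commensurators}\label{sec:uniform}

The aim of this section is to prove the following.

\begin{prop}\label{prop:main}
Suppose that $\hd_\calg(\ker\Delta)$ is finite, and that a subgroup $L\leq\ker\Delta$ contains every member of $\calg$. Then
\[\hd_\calg(N)\leq\gdfin(N)+\hd_\calg(L)+\frac{k(k+1)}2.\]
\end{prop}

By Proposition~\ref{prop:hd}(2) it is enough to treat the finitely generated subgroups of $N$ that contain $A$, with $L$ replaced by its intersection with the subgroup. By Lemma~\ref{lem:local} we may therefore assume that
\begin{equation}\label{eq:finite}
\hd_\calg(N)<\infty.
\end{equation}
Put $d=\gdfin(N)$, which we may assume to be finite, and put $\rho=\hd_\calg(L)$. Fix a prime field $\KK$. All tensor products in this section are taken over $\KK$.

Let $\calp\subseteq\calg$ be the set of subgroups commensurable with $A$. It is closed under conjugation and finite intersections. Each $H\in\calg$ is a finitely generated subgroup of $\ker\Delta$. So it centralises a finite index subgroup $B\leq A$, and it is contained in $HB\in\calp$. Let $E=\coprod_{C\in\calp}N/C$. It follows that the complex whose set of $i$-simplices is $E^{i+1}$ is a model for $E_\calg N$, and also for $E_\calg L$. All its stabilisers lie in $\calp$.

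Let $\calo$ be the category of transitive $N$-sets with stabilisers in $\calp$. From now on a \emph{system} is a functor from $\calo$ to $\KK$-vector spaces, and $H_*(M)$ denotes the homology of the complex $M(E^{*+1})$. A member of $\calg$ that contains a member of $\calp$ lies in $\calp$. Hence every system extends by zero to a coefficient system for $(N,\calg)$, with Bredon homology $H_*(M)$. Conversely, the Bredon homology of a coefficient system depends only on its restriction to $\calo$. The same remarks apply to $L$. By Proposition~\ref{prop:hd}(3), our task is to bound the degrees in which $H_*(M)$ can be nonzero.

\subsection{A spectral sequence}
Let $Y$ be a $d$-dimensional classifying space for proper actions of $N$. For $S\in\calo$ put
\[Y_S=N\backslash(S\times Y),\qquad T(S)=H_1(Y_S;\KK).\]
Both are functors on $\calo$.

Suppose that $S=N/C$, so that $Y_S=C\backslash Y$. Since $C\leq\ker\Delta$, the centre of $C$ has finite index. By Schur's theorem $[C,C]$ is finite, so $C$ has a finite normal subgroup with quotient $\ZZ^k$. Therefore $Y$ is $C$-homotopy equivalent to $\RR^k$ with an action by translations, and $Y_S$ is homotopy equivalent to a $k$-torus. It follows that $\dim T(S)=k$ and that, naturally in $S$,
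\[H_j(Y_S;\KK)=\Lambda^jT(S).\]
A morphism $f$ of $\calo$ induces a map homotopic to a finite covering of tori. In particular $T(f)$ is invertible when $\KK=\QQ$.

\begin{lemma}\label{lem:ss}
For every system $M$ there is a first quadrant homology spectral sequence with
\[E^2_{i,j}=H_i(M\otimes\Lambda^jT),\qquad E^\infty_{i,j}=0\quad\text{for }i+j>d+\rho.\]
\end{lemma}

\begin{proof}
Let $V_j$ be the system $S\mapsto C_j(Y_S;\KK)$ of cellular chains, and consider the double complex
\[D_{i,j}=(M\otimes V_j)(E^{i+1}).\]
Taking homology first in the direction of $j$ gives the stated $E^2$-page. Since $V_j=0$ for $j>d$, it remains to prove that $H_i(M\otimes V_j)=0$ for $i>\rho$.

The system $V_j$ is a direct sum of systems $V_F\colon S\mapsto\KK[F\backslash S]$, one for each orbit $N/F$ of $j$-cells of $Y$. Here $F$ is finite, so $F\leq L$. For a transitive $L$-set $S'$ with stabilisers in $\calp$, define
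\[M'(S')=M(N\times_LS')\otimes\KK[F\backslash S'].\]
Let $S\in\calo$, and let $S'$ range over the $L$-orbits in $S$. All stabilisers of points of $S$ lie in $L$, so each of the canonical maps $N\times_LS'\to S$ is an isomorphism. Also $F\backslash S$ is the disjoint union of the sets $F\backslash S'$. Thus, naturally in $S$,
\[(M\otimes V_F)(S)\cong\bigoplus_{S'}M'(S').\]
Consequently $H_i(M\otimes V_F)\cong H_i^\calg(L;M')$, and this vanishes for $i>\rho$.
\end{proof}

\subsection{Levels of coefficient systems}
The \emph{corank} of a morphism $f$ of $\calo$ is $\dim\ker T(f)$. A system $M$ has \emph{level at most $s$} if $M(f)=0$ for every $f$ of corank greater than $s$. We record four immediate properties.
\begin{itemize}
\item Every system has level at most $k$.
\item Only the zero system has level at most $-1$, since identity morphisms have corank $0$.
\item Having level at most $s$ passes to subsystems and quotients.
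\item If $M$ has level at most $s$, then $M\otimes\Lambda^jT$ has level at most $\min\{s,k-j\}$.
\end{itemize}

The next lemma says that, up to errors of lower level, every system of level at most $s$ embeds in one that occurs in row $k-s$ of the spectral sequence.

\begin{lemma}\label{lem:level}
Let $0\leq s\leq k$ and let $M$ have level at most $s$. There are systems $\widetilde M$ and $M^\flat$ of level at most $s$ and natural transformations
\[M\xrightarrow{\ \eta\ }\widetilde M\xleftarrow{\ \pi\ }M^\flat\otimes\Lambda^{k-s}T\]
such that $\pi$ is surjective and both $\ker\eta$ and $\ker\pi$ have level at most $s-1$.
\end{lemma}

\begin{proof}
\emph{The system $\widetilde M$.} For $S\in\calo$ and an $s$-dimensional subspace $\xi\leq T(S)$, put
\[M_\xi(S)=M(S)\Big/\bigcap_{g}\ker M(g),\]
where $g$ ranges over the morphisms with source $S$ and $\ker T(g)=\xi$. If there is no such $g$, then $M_\xi(S)=0$. Put $\widetilde M(S)=\bigoplus_\xi M_\xi(S)$. Only finitely many summands are nonzero, because either $\KK$ is finite or every $T(g)$ is invertible.

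Let $f\colon S\to S'$ be a morphism, let $\xi'\leq T(S')$ have dimension $s$, and put $\xi=T(f)^{-1}(\xi')$. Since $T(S)/\xi$ embeds in $T(S')/\xi'$, we have $\dim\xi\geq s$. Whenever $\ker T(g)=\xi'$ we have $\ker T(gf)=\xi$. There are two cases.
\begin{enumerate}
\item[(a)] If $\dim\xi=s$, then $T(f)$ induces an isomorphism $T(S)/\xi\to T(S')/\xi'$, and $M(f)$ induces a map $M_\xi(S)\to M_{\xi'}(S')$. We define the $\xi'$-component of $\widetilde M(f)$ to be the projection to $M_\xi(S)$ followed by this map.
\item[(b)] If $\dim\xi>s$, then $M(gf)=0$ whenever $\ker T(g)=\xi'$. So the composite $M(S)\to M(S')\to M_{\xi'}(S')$ is zero. We define the $\xi'$-component of $\widetilde M(f)$ to be zero.
\end{enumerate}
All the spaces $T(S)$ have dimension $k$, so taking a preimage never lowers the dimension of a subspace. A composite of two morphisms is therefore in case (a) exactly when both steps are. This shows that $\widetilde M$ is a functor. If $f$ has corank greater than $s$, then we are always in case (b). So $\widetilde M$ has level at most $s$.

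\emph{The map $\eta$.} Let $\eta\colon M(S)\to\widetilde M(S)$ have the quotient maps as its components. It is natural by (a) and (b). Its kernel is killed by every morphism of corank $s$, and hence has level at most $s-1$.

\emph{The system $M^\flat$ and the map $\pi$.} Let $\Omega_\xi$ be the line $\Lambda^{k-s}(T(S)/\xi)$, and put
\[M^\flat(S)=\bigoplus_\xi M_\xi(S)\otimes\Omega_\xi^*.\]
In case (a) the map $T(f)$ induces an isomorphism $\Omega_\xi\to\Omega_{\xi'}$. We define $M^\flat(f)$ in the same way as $\widetilde M(f)$, using the inverse transpose of this isomorphism on the second factor. This makes $M^\flat$ a system of level at most $s$. Let $q_\xi\colon\Lambda^{k-s}T(S)\to\Omega_\xi$ be the projection, and define $\pi$ on the summand indexed by $\xi$ by
\[\pi(m\otimes\lambda\otimes\omega)=\lambda(q_\xi\omega)\,m.\]
This map is natural and surjective, and
\[(\ker\pi)(S)=\bigoplus_\xi M_\xi(S)\otimes\Omega_\xi^*\otimes\ker q_\xi.\]

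Let $f$ be a morphism with source $S$ and corank $s$, and put $\xi_0=\ker T(f)$. Any subspace $\xi$ arising in case (a) contains $\xi_0$, and so equals $\xi_0$. Thus $M^\flat(f)$ vanishes on all the other summands. Moreover $\Lambda^{k-s}T(f)$ factors through $q_{\xi_0}$. Hence $f$ kills $\ker\pi$, which therefore has level at most $s-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Define $b_0=d+\rho-k$ and $b_s=b_{s-1}+s+1$ for $1\leq s\leq k$. We prove by induction on $s$ that
\begin{equation}\label{eq:claim}
H_i(M)=0\quad\text{whenever $i>b_s$ and $M$ has level at most $s$.}
\end{equation}
This suffices, since $b_k=d+\rho+k(k+1)/2$. When $s=0$, each appeal to the inductive hypothesis below concerns the zero system.

Suppose that \eqref{eq:claim} fails for $s$. By \eqref{eq:finite} there is a largest degree $n$ in which some system $M$ of level at most $s$ has nonzero homology, and $n>b_s$. Apply Lemma~\ref{lem:level} to this $M$. In the spectral sequence of Lemma~\ref{lem:ss} for $M^\flat$, consider the entry
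\[E^2_{n,k-s}=H_n(M^\flat\otimes\Lambda^{k-s}T).\]

Every system $M^\flat\otimes\Lambda^jT$ has level at most $s$. By the choice of $n$, the columns to the right of column $n$ vanish, so our entry receives no nonzero differential. A differential leaving it lands in position $(n-r,\,k-s+r-1)$ for some $r\geq2$. If $r>s+1$, that row is zero. Otherwise the row has coefficients of level at most $s-1$, and $n-r\geq n-s-1>b_{s-1}$. So the target is zero by induction.

Our entry therefore survives to $E^\infty$. Its total degree is $n+k-s>b_s+k-s\geq d+\rho$, and so
\[H_n(M^\flat\otimes\Lambda^{k-s}T)=0.\]
By induction $H_{n-1}(\ker\pi)=0$, and hence $H_n(\widetilde M)=0$. By the choice of $n$ we have $H_{n+1}(\operatorname{coker}\eta)=0$, and hence $H_n(\operatorname{im}\eta)=0$. By induction again $H_n(\ker\eta)=0$. It follows that $H_n(M)=0$, which is a contradiction.
\end{proof}

\subsection{Torsion in the modular image}
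We now drop the assumption that the members of $\calg$ lie in $\ker\Delta$. As with $\Out(F_N)$ in \cite{GHS}, we pass to a congruence subgroup of level three. To have one available, we first restrict to the stabiliser of a $3$-adic lattice.

\begin{corollary}\label{cor:comm}
Let $N$ be a countable group that commensurates a subgroup $A\cong\ZZ^k$, where $k\geq1$. Suppose that $\gdfin(N)\leq d$ and that $\gdfin(C_N(B)/B)\leq w$ for every finite index subgroup $B\leq A$. Put $c=d+w+1+k(k+1)/2$.
\begin{enumerate}
\item If every member of $\calg$ lies in $\ker\Delta$, then $\gd_\calg(N)\leq c$.
\item If $k=1$, then $\gd_\calg(N)\leq2c$.
\item In general, $\gd_\calg(N)\leq k+|\GL_k(\FF_3)|\cdot c$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:kernel}, Proposition~\ref{prop:main} with $L=\ker\Delta$, and Proposition~\ref{prop:hd}(1). Note that $c\geq3$, since $N$ is infinite and so $d\geq1$.

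Members of $\calg$ have finite modular image. So (1) applies to every subgroup of $N$ that contains $A$ and has torsion free modular image. If $k=1$, the preimage of the positive rationals is such a subgroup, of index at most two. Then (2) follows from Proposition~\ref{prop:models}(2).

For (3), let $N_1$ be the kernel of the homomorphism $N\to\ZZ$ given by the $3$-adic valuation of $\det\Delta$. It contains every member of $\calg$. Proposition~\ref{prop:models}(1), applied to the action of $N$ on the line, gives $\gd_\calg(N)\leq1+\gd_\calg(N_1)$.

The group $N_1$ acts through $\Delta$ on the Bruhat--Tits building of $\mathrm{SL}_k(\QQ_3)$, preserving types. This is a complete $\mathrm{CAT}(0)$ complex of dimension $k-1$, so it is a classifying space for the family of subgroups that fix a vertex. That family contains $\calg$. Since determinants are $3$-adic units on $N_1$, a vertex stabiliser is the stabiliser $N_\Lambda$ of a $\ZZ_3$-lattice $\Lambda\leq\QQ_3^k$.

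The kernel of the action of $N_\Lambda$ on $\Lambda/3\Lambda$ contains $A$ and has index at most $|\GL_k(\FF_3)|$. Its modular image is torsion free, by Minkowski's lemma. Hence $\gd_\calg(N_\Lambda)\leq|\GL_k(\FF_3)|\cdot c$. A second application of Proposition~\ref{prop:models}(1) gives (3).
\end{proof}

\section{The virtually cyclic and virtually abelian dimensions}\label{sec:proofs}

The lower bounds come from the following standard observation.

\begin{lemma}\label{lem:lower}
If $A\leq G$ is free abelian of rank $j$, then $\gdfin(C_G(A)/A)\leq\gd_{\calf_j}(G)$.
\end{lemma}

\begin{proof}
Let $X$ be a model for $E_{\calf_j}G$. A subgroup $H$ with $A\leq H\leq C_G(A)$ lies in $\calf_j$ exactly when $H/A$ is finite. So $X^A$ is a classifying space for proper actions of $C_G(A)/A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The lower bound follows from Lemma~\ref{lem:lower} and from Proposition~\ref{prop:models}(1), as virtually cyclic groups have proper dimension at most one.

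For the upper bound, let $A\leq G$ be infinite cyclic. On $N_G[A]$ we have $\calf_0\cup\calg_A=\calg_A$. So Theorem~\ref{thm:LW} and Corollary~\ref{cor:comm}(2), with $c=\gdfin(G)+w(G)+2$, give $\gdvc(G)\leq2c$.

Suppose that $G$ has no element of order two, and let $h$ belong to a member of $\calg_A$. If $h$ has infinite order, then it centralises a nontrivial element of $A$, namely one of its own powers. If $h$ has finite order, then $\Delta(h)\in\QQ^\times$ has odd order. In both cases $\Delta(h)=1$. We may therefore use Corollary~\ref{cor:comm}(1), which gives $\gdvc(G)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The group $G$ is torsion free, and $C_G(g^n)=C_G(g)$ for $n\neq0$. Let $A\leq G$ be infinite cyclic and let $N=N_G[A]$. Then $\ker\Delta=C_G(A)$, so $\hd_\calg(\ker\Delta)\leq\gdfin(C_G(A)/A)<\infty$.

The nontrivial members of $\calg$ are the infinite cyclic groups commensurable with $A$. Any two of them commute, and so generate a third. Their union is thus a locally cyclic subgroup $L\leq\ker\Delta$, and $\hd_\calg(L)=0$ by Proposition~\ref{prop:hd}(2). Proposition~\ref{prop:main} gives $\hd_\calg(N)\leq\gdfin(G)+1$. As $G$ is infinite, $\gdfin(G)\geq1$, and so $\gd_\calg(N)\leq\gdfin(G)+2$. Now apply Theorem~\ref{thm:LW}.
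\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that the numbers $\gdfin(C_G(A)/A)$ are bounded. We show by induction on $j\leq k$ that $\gd_{\calf_j}(G)$ is finite. The case $j=0$ is the hypothesis for the trivial subgroup. For $j\geq1$, Corollary~\ref{cor:comm}(3) bounds $\gd_{\calg_A}(N_G[A])$ uniformly over all subgroups $A\cong\ZZ^j$. Proposition~\ref{prop:models}(3) and the inductive hypothesis then bound $\gd_{\calf_{j-1}\cup\calg_A}(N_G[A])$ uniformly. Theorem~\ref{thm:LW} completes the induction.

Conversely, suppose that $\gd_{\calf_k}(G)$ is finite, and let $j\leq k$. Modulo a finite normal subgroup, each $H\in\calf_k$ is crystallographic of rank at most $k$. The index of its translation lattice is bounded in terms of $k$. Free abelian groups of finite rank have finite $\calf_j$-dimension \cite{CMNP}. Hence Proposition~\ref{prop:models}(2) bounds $\gd_{\calf_j}(H)$ in terms of $k$. By Proposition~\ref{prop:models}(1) the dimension $\gd_{\calf_j}(G)$ is finite, and Lemma~\ref{lem:lower} gives the required bound.
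\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Clearly (2) implies (1). Suppose that (3) fails. Then there are countable groups $G_n$ of bounded proper dimension, with infinite cyclic central subgroups $Z_n$, such that $\gdfin(G_n/Z_n)\geq n$. The free product of the $G_n$ has finite proper dimension. Its virtually cyclic dimension is infinite by Lemma~\ref{lem:lower}, so (1) fails.

Finally assume (3). Let $G$ be countable with $\gdfin(G)\leq d$, and let $A\leq G$ be free abelian of rank $j$. We obtain $C_G(A)/A$ from $C_G(A)$ by factoring out an infinite cyclic central subgroup $j$ times. So its proper dimension is at most the $j$-fold iterate $f^j(d)$. Theorem~\ref{thmC} now gives (2).
\end{proof}

The hypothesis of Theorem~\ref{thmC} can be easy to check even when commensurators are complicated.

\begin{example}
Let $G$ act properly by semisimple isometries on a proper $\mathrm{CAT}(0)$ space of topological dimension $n$, and let $A\cong\ZZ^j$ be a subgroup. By the Flat Torus Theorem \cite[II.7.1]{BH}, the minimal set of $A$ splits as $X_A\times\RR^j$, and $C_G(A)/A$ acts properly on $X_A$. Therefore $\gdfin(C_G(A)/A)\leq n$ by \cite[Theorem~1.1]{Lu09}, and Theorem~\ref{thmC} applies for every $k$. Prytu{\l}a \cite{Pr} obtained explicit bounds under a higher rank form of Condition~(C), which the groups of \cite{LMi} need not satisfy.
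\end{example}

By Corollary~\ref{corD}, what remains of the finiteness problem for countable groups is the following.

\begin{question}
Let $Z$ be an infinite cyclic central subgroup of a countable group $G$. Is $\gdfin(G/Z)$ bounded by a function of $\gdfin(G)$?
\end{question}

\end{document}
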